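\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ato}{\xrightarrow{\phi}}
\newcommand{\bpa}{\overline{\partial}}

\begin{document}

\title[WED approach to doubly nonlinear flows]{Weighted Energy-Dissipation Approach to Doubly Nonlinear Flows with General State-Dependent Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Weighted Energy-Dissipation principle for doubly nonlinear flows in separable reflexive Banach spaces. The energy may be nonsmooth, nonconvex, and time dependent. The dissipation is convex and superlinear in the rate, need not be differentiable, and has to be continuous in the state only along sequences whose energies converge. Almost minimizers converge, up to subsequences, to solutions as soon as the dual dissipation grows at most linearly with the energy. This growth is optimal, and no such condition is needed if the minimization is restricted to an energy sublevel. For smooth dissipations in Hilbert spaces, we also obtain the Euler--Lagrange equation in strong form for every semiconvex energy with compact sublevels.
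\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the variational approximation of the doubly nonlinear flow
\begin{equation}\label{eq:flow}
\partial_v\psi(t,u,\dot u)+\partial\phi(t,u)\ni0\quad\text{in }V^*,\ \text{a.e. in }(0,T),\qquad u(0)=u_0 .
\end{equation}
The trajectory $u$ takes values in a separable reflexive Banach space $V$. The \emph{energy} $\phi$ is lower semicontinuous, and the \emph{dissipation} $\psi(t,u,v)$ is convex in the rate $v$ and depends on the state $u$. The \emph{Weighted Energy-Dissipation} (WED) approach consists in minimizing
\begin{equation}\label{eq:W}
W^\eps(u)=\int_0^Te^{-t/\eps}\Big(\eps\psi(t,u(t),\dot u(t))+\phi(t,u(t))\Big)\,\dd t
\end{equation}
among trajectories starting at $u_0$, and in recovering \eqref{eq:flow} in the \emph{causal limit} $\eps\to0$.

For state-dependent $\psi$, this program was carried out by Akagi, Stefanelli, and Voso \cite{ASV}. They work in a Hilbert space, with a $C^2$ dissipation that has quadratic growth and is uniformly convex in the rate. Their energy is the sum of a coercive quadratic form and a finite convex functional with controlled subgradients. These assumptions leave out quasilinear operators, constraints, and dry friction. They also leave out the local equation $g(u)u_t=\Delta u$, whose dissipation is in general not $C^2$ on $L^2\times L^2$.

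We remove these restrictions. Our assumptions are modelled on the existence theory for \eqref{eq:flow} by Mielke, Rossi, and Savar\'e \cite{MRS}, but ask for less continuity of $\psi$. In PDE terms, the dissipation may depend on $\nabla u$ as well as on $u$. Writing $\psi^*$ for the conjugate of $\psi$ in the rate, we prove the following.
\begin{enumerate}[(i)]
\item Minimizers, and also almost minimizers, of $W^\eps$ converge up to subsequences to energy-dissipation solutions of \eqref{eq:flow}, provided that $\psi^*(t,u,\zeta)\le c_M\phi(t,u)$ for $\|\zeta\|\le M$. The limit satisfies the inclusion if the subdifferential is closed or if a chain rule holds. The bound on $\psi^*$ can be dropped if one minimizes under an explicit energy constraint (Theorem~\ref{thm:main}).
\item Without the constraint, the bound on $\psi^*$ is optimal (Theorem~\ref{thm:sharp}). For instance, the WED principle holds for $u_t=(1+\frac12\|\nabla u\|_{L^2}^2)^\vartheta\Delta u$ if and only if $\vartheta\le1$.
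\item For the dissipations of \cite{ASV} and any semiconvex energy with compact sublevels, all minimizers solve the Euler--Lagrange problem in the Hilbert space itself, and their rates converge strongly (Theorem~\ref{thm:smooth}).
\end{enumerate}

Let us place these results in the literature, referring to \cite{Survey} for a survey. The WED approach goes back at least to Ilmanen \cite{Ilmanen}. It was developed for rate-independent systems in \cite{MO}, and for Hilbertian gradient flows in \cite{MS}, where approximate minimizers are treated as well. The doubly nonlinear theory of \cite{AM,AS1,AS2} concerns state-independent dissipations of power growth, with energies that are convex or are controlled perturbations of convex ones. Recent applications to particular flows are in \cite{CKR,MP}.

General nonconvex energies were reached in metric spaces by Rossi, Savar\'e, Segatti, and Stefanelli \cite{RSSS}, and by Gobbino and Quattrocchi \cite{GQ}. Both papers consider autonomous problems on the half line, with the squared metric speed as dissipation. It is remarked in \cite{RSSS} that other convex functions of the speed are possible. A general $\psi$, such as the sum of a viscous and a frictional term, is not of this form. A different global variational method for \eqref{eq:flow}, based on De Giorgi's functional, is due to Pinzi, Riva, and Savar\'e \cite{PRS}.

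Two ideas in our proof come from the metric theory. The Euler--Lagrange equation is replaced by a dynamic-programming identity, as in \cite{RSSS}, and solutions of the flow serve as competitors, as in \cite{GQ}. We build these competitors by time discretization, so the WED approach does not give here an independent proof of existence. The main new step is a comparison with an auxiliary flow under a speed limit. It shows that the energies of almost minimizers converge before anything is known about the limit of their dissipations. This lets us work with functionals $W^\eps$ that are not lower semicontinuous. Rate-independent and unidirectional dissipations are outside our assumptions.

Section~\ref{sec:main} contains the assumptions and the statements. Minimizers and their Euler--Lagrange problem are studied in Section~\ref{sec:EL}, and the causal limit in Section~\ref{sec:causal}. Section~\ref{sec:sharp} proves optimality, and Section~\ref{sec:app} treats a class of quasilinear PDEs.

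\section{Main results}\label{sec:main}

\subsection{Notation}
Let $V$ be a real separable reflexive Banach space. The norms of $V$ and $V^*$ are both denoted by $\|\cdot\|$, and the pairing by $\langle\cdot,\cdot\rangle$. Points of $[0,T]\times V$ are written $z=(t,x)$. For a curve $u$ we set $\hat u(t)=(t,u(t))$.

If $\phi(t,x)<\infty$, the \emph{Fr\'echet subdifferential} $\partial\phi(t,x)$ is the set of $\eta\in V^*$ such that
\[
\phi(t,y)\ge\phi(t,x)+\langle\eta,y-x\rangle+o(\|y-x\|)\quad\text{as }y\to x .
\]
The convex subdifferential and the conjugate of $\psi(z,\cdot)$ are $\partial_v\psi(z,\cdot)$ and $\psi^*(z,\cdot)$. We write $z_n\ato z$ if $z_n\to z$ and $\phi(z_n)\to\phi(z)<\infty$. This is the $\phi$-attentive convergence of \cite{RW}. The letter $c$ stands for positive constants that are independent of the parameter being sent to its limit.

\subsection{Preliminaries}
We use four classical facts.
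\begin{enumerate}[(P1)]
\item A bounded, uniformly integrable sequence in $L^1(a,T;V)$ has a weakly convergent subsequence \cite[Sect.~IV.2]{DU}.
\item The space $V$ has an equivalent norm whose square is Fr\'echet differentiable \cite[Sect.~II.3]{DGZ}.
\item A Borel subset of $(0,T)\times V^*$ whose sections are nonempty for a.e.\ $t$ has a Lebesgue measurable selection \cite[Thm.~III.22]{CV}.
\item Let $\varphi:V\to(-\infty,\infty]$ be proper, convex, and lower semicontinuous, and let $1<q<\infty$. If $u\in W^{1,q}(0,T;V)$, $\eta\in L^{q'}(0,T;V^*)$, and $\eta\in\partial\varphi(u)$ a.e., then $\varphi(u)$ is absolutely continuous with derivative $\langle\eta,\dot u\rangle$; see \cite[Lemme~3.3]{Brezis} and \cite[Sect.~2.2]{MRS}.
\end{enumerate}

\subsection{Assumptions}
Let $u_0\in D\subset V$ and $Z=[0,T]\times D$.

\begin{itemize}
\item[\textbf{(A1)}] The energy $\phi:[0,T]\times V\to[1,\infty]$ is finite exactly on $Z$. Each $\phi(t,\cdot)$ is lower semicontinuous, and bounded subsets of its sublevels are relatively compact. For $x\in D$ the map $\phi(\cdot,x)$ is differentiable, and $|\partial_t\phi|\le\kappa\phi$ on $Z$ for some $\kappa\ge0$. Moreover, $\partial_t\phi(z_n)\to\partial_t\phi(z)$ whenever $z_n\ato z$.

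\item[\textbf{(A2)}] A multivalued map $\bpa\phi:Z\to2^{V^*}$ is given, with $\partial\phi\subset\bpa\phi$. If $z_n\to z$, $\sup_n\phi(z_n)<\infty$, $\eta_n\in\bpa\phi(z_n)$, and $\eta_n\wto\eta$, then $\eta\in\bpa\phi(z)$ and $\phi(z_n)\to\phi(z)$.

\item[\textbf{(A3)}] The dissipation $\psi:Z\times V\to[0,\infty]$ is convex and lower semicontinuous in its last variable, and $\psi(z,0)=0$. For all $L,M>0$ there are $c_{L,M},r_L>0$ such that, whenever $\phi(z)\le L$,
\begin{equation}\label{eq:local}
\psi^*(z,\zeta)\le c_{L,M}\ \text{ for }\|\zeta\|\le M,\qquad \psi(z,v)\le1\ \text{ for }\|v\|\le r_L .
\end{equation}
If $z_n\ato z$, then $\psi(z_n,\cdot)\to\psi(z,\cdot)$ in the sense of Mosco. This means that
\begin{equation}\label{eq:liminf}
v_n\wto v\quad\Longrightarrow\quad\psi(z,v)\le\liminf_n\psi(z_n,v_n),
\end{equation}
and that for each $v$ there are $v_n\to v$ with $\psi(z_n,v_n)\to\psi(z,v)$.
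\end{itemize}

The bound $\phi\ge1$ is a normalization. By (A1),
\begin{equation}\label{eq:exp}
\phi(s,x)\le e^{\kappa|s-t|}\phi(t,x),
\end{equation}
so $\phi$ is jointly lower semicontinuous. If $\phi$ is the sum of a convex lower semicontinuous functional of $x$ and a $C^1$ functional of $(t,x)$, the subgradient inequality gives (A2) with $\bpa\phi=\partial\phi$. The first bound in \eqref{eq:local} says that $\psi$ is superlinear, uniformly on each sublevel of the energy. We shall use \eqref{eq:local} also in the dual form
\begin{equation}\label{eq:coerc}
\psi(z,v)\ge M\|v\|-c_{L,M},\qquad\psi^*(z,\zeta)\ge(r_L\|\zeta\|-1)^+\qquad\text{if }\phi(z)\le L .
\end{equation}

With the convention $\min\emptyset=\infty$, define
\[
S(z)=\min\{\psi^*(z,-\eta):\eta\in\bpa\phi(z)\},\qquad G(z)=S(z)-\partial_t\phi(z).
\]
The minimum is attained, by \eqref{eq:coerc} and (A2).

\begin{lemma}[Continuity]\label{lem:cont}
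Assume {\rm(A1)--(A3)}, and let $z_n\to z$ with $\phi(z_n)\le L$.
\begin{enumerate}[{\rm(a)}]
\item If \eqref{eq:liminf} holds along every subsequence, then $\limsup_n\psi^*(z_n,\zeta)\le\psi^*(z,\zeta)$ for all $\zeta$.
\item If $z_n\ato z$ and $\zeta_n\wto\zeta$, then $\psi^*(z,\zeta)\le\liminf_n\psi^*(z_n,\zeta_n)$.
\item One has $-\kappa L\le G(z)\le\liminf_nG(z_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $v_n$ with $0\le\psi^*(z_n,\zeta)\le\langle\zeta,v_n\rangle-\psi(z_n,v_n)+1/n$. By \eqref{eq:coerc} the $v_n$ are bounded. Pass to a weakly convergent subsequence realizing the upper limit and use \eqref{eq:liminf}.

(b) Given $v$, take $v_n\to v$ with $\psi(z_n,v_n)\to\psi(z,v)$. Pass to the limit in $\psi^*(z_n,\zeta_n)\ge\langle\zeta_n,v_n\rangle-\psi(z_n,v_n)$ and take the supremum over $v$.

(c) The first inequality follows from $S\ge0$. For the second, we may assume that $G(z_n)$ has a finite limit. By \eqref{eq:coerc}, the elements $\eta_n$ realizing $S(z_n)$ are bounded, so a subsequence converges weakly to some $\eta$. Then (A2) gives $\eta\in\bpa\phi(z)$ and $z_n\ato z$, and we conclude by (b) and (A1).
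\end{proof}

By (a) and (b), $\psi^*(z,\zeta)$ is a continuous function of $(z,\phi(z))$ for fixed $\zeta$. It is also continuous in $\zeta$, hence Borel. Let $(\zeta_i)$ be dense in $V^*$, with $\zeta_1=0$. The nonnegative functions $\max_{i\le N}(\langle\zeta_i,v\rangle-\psi^*(z,\zeta_i))$ increase to $\psi(z,v)$. Thus $\psi$ is Borel, and monotone convergence gives
\begin{equation}\label{eq:dual}
\int_0^T\mu\,\psi(\hat u,\dot u)=\sup_{\zeta\text{ simple}}\int_0^T\mu\,\big(\langle\zeta,\dot u\rangle-\psi^*(\hat u,\zeta)\big)
\end{equation}
for $0\le\mu\in L^\infty(0,T)$ and $u\in W^{1,1}(0,T;V)$ with $u\in D$ a.e. The functions $G$ and $S$ are Borel by (c) and (A1). The graph of $\bpa\phi$ is a countable union of closed sets.

A curve $u\in W^{1,1}(a,T;V)$ is an \emph{energy-dissipation solution} on $[a,T]$ if $\phi(\hat u)$ is bounded and
\begin{equation}\label{eq:EDI}
\phi(\hat u(t))+\int_s^t\big(\psi(\hat u,\dot u)+G(\hat u)\big)\le\phi(\hat u(s))\qquad\forall t\in[s,T]
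\end{equation}
holds for $s=a$ and for a.e.\ $s\in(a,T)$. In this case $\psi(\hat u,\dot u)$ and $S(\hat u)$ are integrable, and Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\phi(\hat u(t))\le e^{\kappa(t-a)}\phi(\hat u(a))\qquad\forall t\in[a,T].
\end{equation}

We say that the \emph{chain rule holds} if the following is true. Whenever $u\in W^{1,1}(0,T;V)$ has bounded energy, $\eta\in L^1(0,T;V^*)$ satisfies $\eta\in\bpa\phi(\hat u)$ a.e., and $\psi(\hat u,\dot u)+\psi^*(\hat u,-\eta)$ is integrable, the function $\phi(\hat u)$ is absolutely continuous and
\[
\frac{\dd}{\dd t}\phi(\hat u)\ge\langle\eta,\dot u\rangle+\partial_t\phi(\hat u)\quad\text{a.e. in }(0,T).
\]

The Euler--Lagrange equation involves the derivative of $\psi$ in the state. We study it under the next assumption, where $\dd_1$ and $\dd_2$ are the partial Fr\'echet differentials.
\begin{itemize}
\item[\textbf{(B)}] The space $V=H$ is Hilbert, and $\phi,\psi$ do not depend on time. The energy $\phi:H\to[1,\infty]$ has compact sublevels, $\phi(u_0)<\infty$, and $\varphi=\phi+\frac\Lambda2\|\cdot\|^2$ is convex for some $\Lambda\ge0$. The dissipation $\psi\in C^2(H\times H)$ satisfies $\psi(x,0)=0$ and $\psi(x,v)\ge c_0\|v\|^2$ with $c_0>0$. For each $\rho>0$ there is $c_\rho>0$ such that, for $\|x\|\le\rho$ and all $v$,
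\[
\|\dd_1\psi\|+\|\dd_{11}\psi\|\le c_\rho(1+\|v\|^2),\quad\|\dd_2\psi\|+\|\dd_{21}\psi\|\le c_\rho(1+\|v\|),\quad\dd_{22}\psi\ge c_\rho^{-1}I .
\]
\end{itemize}
Under (B), for $x,y$ in a bounded set we have
\begin{equation}\label{eq:Blip}
\psi(x,v)\le c(1+\|v\|^2),\qquad|\psi(x,v)-\psi(y,v)|\le c(1+\|v\|^2)\|x-y\| .
\end{equation}
Moreover, $\psi^*(x,\zeta)\le\|\zeta\|^2/(4c_0)$ for all $x$. Hence (A1)--(A3) hold with $\bpa\phi=\partial\phi$, and \eqref{eq:liminf} holds along all convergent sequences of states. The chain rule follows from (P4) with $q=2$.

\subsection{Statements}
For $R\in[\phi(0,u_0),\infty]$ let
\begin{align*}
K_R(u_0)=\{u\in W^{1,1}(0,T;V):\ &u(0)=u_0,\ \ \phi(\hat u),\psi(\hat u,\dot u)\in L^1(0,T),\\
&\phi(\hat u(t))\le Re^{\kappa t}\ \text{ for all }t\}.
\end{align*}
This set contains the constant curve. The choice $R=\infty$ gives the usual unconstrained problem. We call $u_\eps\in K_R(u_0)$ \emph{almost minimizers} if
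\begin{equation}\label{eq:almost}
W^\eps(u_\eps)\le\inf_{K_R(u_0)}W^\eps+\delta_\eps\,\eps e^{-T/\eps},\qquad0\le\delta_\eps\to0\ \text{ as }\eps\to0 .
\end{equation}
Such families always exist, and they include all families of minimizers.

\begin{theorem}[WED approach]\label{thm:main}
Assume {\rm(A1)--(A3)} and let $R\in[\phi(0,u_0),\infty]$. If $R=\infty$, assume also that
\begin{equation}\label{eq:growth}
\sup\Big\{\frac{\psi^*(z,\zeta)}{\phi(z)}:z\in Z,\ \|\zeta\|\le M\Big\}<\infty\qquad\forall M>0 .
\end{equation}
\begin{enumerate}[{\rm(i)}]
\item The functional $W^\eps$ has a minimizer in $K_R(u_0)$ for every $\eps>0$, provided that \eqref{eq:liminf} holds for all $z_n\to z$ with bounded energy and, if $R=\infty$, that
\begin{equation}\label{eq:little}
\sup\{\psi^*(z,\zeta)-\delta\phi(z):z\in Z,\ \|\zeta\|\le M\}<\infty\qquad\forall M,\delta>0 .
\end{equation}
\item Let $u_\eps$ be almost minimizers. Every sequence $\eps\to0$ has a subsequence along which
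\[
u_\eps\to u\ \text{in }C([0,T];V),\quad\dot u_\eps\wto\dot u\ \text{in }L^1(0,T;V),\quad\phi(\hat u_\eps)\to\phi(\hat u)\ \text{in }L^1(0,T),
\]
where $u$ is an energy-dissipation solution on $[0,T]$ with $u(0)=u_0$.
\item If $\bpa\phi=\partial\phi$ or the chain rule holds, then for this limit there is $\eta\in L^1(0,T;V^*)$ with
\begin{equation}\label{eq:strong}
\partial_v\psi(\hat u,\dot u)+\eta\ni0,\qquad\eta\in\bpa\phi(\hat u)\qquad\text{a.e. in }(0,T).
\end{equation}
If the chain rule holds, then \eqref{eq:EDI} is an equality for all $s\le t$, and
\begin{equation}\label{eq:dissconv}
\int_0^T\psi(\hat u_\eps,\dot u_\eps)\to\int_0^T\psi(\hat u,\dot u).
\end{equation}
\end{enumerate}
\end{theorem}

The additional hypotheses in (i) are not used in (ii) or (iii). We make no claim on the existence of exact minimizers without them.

The next result shows that a bound $\psi^*(z,\zeta)\le\Gamma(\phi(z),\|\zeta\|)$ guarantees the unconstrained principle only if it implies \eqref{eq:growth}.

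\begin{theorem}[Optimality]\label{thm:sharp}
Let $\Gamma:[1,\infty)\times[0,\infty)\to[0,\infty)$ be continuous, with $\Gamma(L,\cdot)$ convex and superlinear and $\Gamma(L,0)=0$. Let $\Omega\subset\R^d$ be nonempty, bounded, and open. Take $V=L^2(\Omega)$, $D=H^1_0(\Omega)$, $R=\infty$, and
\[
\phi(x)=1+\tfrac12\|\nabla x\|^2,\qquad\psi^*(x,\zeta)=\Gamma(\phi(x),\|\zeta\|).
\]
Then {\rm(A1)--(A3)} hold, and the conclusion of Theorem~{\rm\ref{thm:main}(ii)} is true for all $u_0\in D$ if and only if \eqref{eq:growth} holds. More precisely, suppose that $\sup_L\Gamma(L,M)/L=\infty$ for some $M$, and that $\frac12\|\nabla u_0\|^2>M\|u_0\|$. Then no sequence of almost minimizers with $\eps\to0$ converges in $C([0,T];V)$.
\end{theorem}

For $\Gamma(L,M)=L^\vartheta M^2/2$ this is the equation mentioned in the Introduction. If $\vartheta>1$, then $M$ may be taken arbitrarily small, so convergence fails for every $u_0\ne0$.

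\begin{theorem}[Smooth dissipation]\label{thm:smooth}
Assume {\rm(B)} and let $R=\infty$. Then all conclusions of Theorem~{\rm\ref{thm:main}} hold, and in addition:
\begin{enumerate}[{\rm(i)}]
\item For every minimizer $u_\eps$ there is $\eta_\eps$, with $\eta_\eps\in\partial\phi(u_\eps)$ a.e., such that $\xi_\eps=\dd_2\psi(u_\eps,\dot u_\eps)$ satisfies
\begin{equation}\label{eq:EL}
-\eps\dot\xi_\eps+\xi_\eps+\eps\,\dd_1\psi(u_\eps,\dot u_\eps)+\eta_\eps=0\ \text{ in }H,\ \text{a.e. in }(0,T),\qquad\xi_\eps(T)=0 .
\end{equation}
The functions $\ddot u_\eps$, $\dot\xi_\eps$, and $\eta_\eps$ belong to $L^2(\delta,T;H)$ for all $\delta\in(0,T)$.
\item Along the subsequence of Theorem~{\rm\ref{thm:main}(ii)}, $\dot u_\eps\to\dot u$ and $\dd_2\psi(u_\eps,\dot u_\eps)\to\dd_2\psi(u,\dot u)$ strongly in $L^2(0,T;H)$.
\end{enumerate}
\end{theorem}

After a constant is added to the energy, the assumptions of \cite{ASV} imply (B) with $\Lambda=0$. There $\partial\phi=A+\partial\phi^2$, with $A$ linear, and the Euler--Lagrange equation is obtained in the dual of the energy space. Even in that setting, Theorem~\ref{thm:smooth} adds that $Au_\eps\in H$ a.e.\ and that the rates converge strongly.

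\section{Minimizers and the Euler--Lagrange problem}\label{sec:EL}

In this section $\eps$ is fixed. We prove Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:smooth}(i).

\subsection{Existence of minimizers}

\begin{lemma}[Compactness]\label{lem:comp}
Let $u_n\in W^{1,1}(a,T;V)$ have the same initial value, and let $(\dot u_n)$ be bounded and uniformly integrable in $L^1(a,T;V)$. Let $z_n:(a,T)\to Z$ be measurable, with $\int_a^T\phi(z_n)\le c$ and $z_n-\hat u_n\to0$ in $L^1(a,T;\R\times V)$. Then, along a subsequence, $u_n\to u$ in $C([a,T];V)$ and $\dot u_n\wto\dot u$ in $L^1(a,T;V)$.
\end{lemma}

\begin{proof}
The $u_n$ are bounded and equicontinuous. Fix $t$ and an interval $I\subset[a,T]$ of length $\delta$ containing $t$. Chebyshev's inequality gives $s_n\in I$ with $\phi(z_n(s_n))\le3c/\delta$ and $z_n(s_n)-\hat u_n(s_n)\to0$. By (A1) and \eqref{eq:exp}, the sequence $(u_n(s_n))$ is relatively compact. As $\delta$ is arbitrary, equicontinuity shows that $(u_n(t))$ is totally bounded. We conclude by the Ascoli--Arzel\`a theorem and (P1).
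\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(i)}]
Let $(u_n)$ be an infimizing sequence. Then $\psi(\hat u_n,\dot u_n)$ and $\phi(\hat u_n)$ are bounded in $L^1(0,T)$. By \eqref{eq:little} if $R=\infty$, and by \eqref{eq:local} otherwise,
\begin{equation}\label{eq:little2}
\psi^*(\hat u_n,\zeta)\le\delta\phi(\hat u_n)+c(M,\delta)\qquad\text{for }\|\zeta\|\le M .
\end{equation}
Hence $M\|\dot u_n\|\le\psi(\hat u_n,\dot u_n)+\phi(\hat u_n)+c(M,1)$ for every $M$, and $(\dot u_n)$ is uniformly integrable. Lemma~\ref{lem:comp} with $z_n=\hat u_n$ provides a limit $u$. It satisfies the energy constraint, and $\phi(\hat u)\in L^1(0,T)$ by Fatou's lemma.

Fix a simple function $\zeta$. By \eqref{eq:little2},
\[
h_n:=\phi(\hat u_n)-\eps\psi^*(\hat u_n,\zeta)\ge\tfrac12\phi(\hat u_n)-c .
\]
So the energies at time $t$ are bounded along any subsequence on which $h_n(t)$ is bounded above. Lemma~\ref{lem:cont}(a) then gives $\liminf_nh_n\ge\phi(\hat u)-\eps\psi^*(\hat u,\zeta)$ a.e. By Fenchel's inequality and Fatou's lemma,
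\[
\liminf_nW^\eps(u_n)\ge\int_0^Te^{-t/\eps}\big(\eps\langle\zeta,\dot u\rangle-\eps\psi^*(\hat u,\zeta)+\phi(\hat u)\big).
\]
In view of \eqref{eq:dual}, $u$ belongs to $K_R(u_0)$ and is a minimizer.
\end{proof}

\subsection{The regularized functional}
Assume (B), and let $u$ minimize $W^\eps$ on $K_\infty(u_0)$. Then $u\in H^1(0,T;H)$. As in \cite{ASV}, we single out $u$ by a penalization. Here the penalization will also make the problem convex near $u$.

Let $\varphi_\lambda\ge0$ be the Moreau--Yosida regularization of $\varphi$. On the set
\[
B=\{v\in H^1(0,T;H):v(0)=u_0,\ \|\dot v-\dot u\|_{L^2}\le1\}
\]
consider
\[
P_\lambda(v)=\int_0^Te^{-t/\eps}\Big(\eps\psi(v,\dot v)+\varphi_\lambda(v)-\frac\Lambda2\|v\|^2+\frac N2\|v-u\|^2\Big).
\]
By (B), this functional is continuous and G\^ateaux differentiable on $H^1(0,T;H)$. Let $v_0,v_1\in B$ and $h=v_1-v_0$. For a.e.\ $t$ and all $\sigma\in[0,1]$, (B) and Young's inequality give
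\[
\frac{\dd^2}{\dd\sigma^2}\psi(v_0+\sigma h,\dot v_0+\sigma\dot h)\ge\frac1c\|\dot h\|^2-c\big(1+\|\dot v_0\|^2+\|\dot v_1\|^2\big)\|h\|^2 .
\]
Since $h(0)=0$, the time integral of the last term is at most $c\|h\|_{L^\infty}^2\le c\|h\|_{L^2}\|\dot h\|_{L^2}$. We can therefore fix $N$ so large that $P_\lambda$ is strongly convex on $B$ in the $H^1$ norm, uniformly in $\lambda$. Its minimizer $v_\lambda$ on $B$ satisfies
\begin{equation}\label{eq:sc}
c^{-1}\|\dot v_\lambda-\dot u\|_{L^2}^2+P_\lambda(v_\lambda)\le P_\lambda(u)\le W^\eps(u).
\end{equation}
In particular, $\int_0^T\varphi_\lambda(v_\lambda)\le c$.

Suppose that $v_\lambda\wto v$ in $H^1$ along a sequence $\lambda\to0$. As $\varphi_\lambda\uparrow\varphi$,
\[
\liminf_{\lambda\to0}P_\lambda(v_\lambda)\ge\sup_{\lambda'>0}P_{\lambda'}(v)\ge W^\eps(v)\ge W^\eps(u).
\]
Thus \eqref{eq:sc} shows that $v_\lambda\to u$ strongly in $H^1(0,T;H)$. For small $\lambda$ the inequality in the definition of $B$ is then strict. Set $\xi_\lambda=\dd_2\psi(v_\lambda,\dot v_\lambda)$ and $\eta_\lambda=\dd\varphi_\lambda(v_\lambda)$. The first variation gives $\xi_\lambda\in W^{1,1}(0,T;H)$ and
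\begin{equation}\label{eq:ELl}
-\eps\dot\xi_\lambda+\xi_\lambda+\eps\,\dd_1\psi(v_\lambda,\dot v_\lambda)+\eta_\lambda=\Lambda v_\lambda-N(v_\lambda-u),\qquad\xi_\lambda(T)=0 .
\end{equation}

\subsection{A priori estimates}
By strong monotonicity and the inverse function theorem, $(x,v)\mapsto(x,\dd_2\psi(x,v))$ is a $C^1$ diffeomorphism of $H\times H$. Hence $\dot v_\lambda$ is continuous. Then $\xi_\lambda\in C^1([0,T];H)$ by \eqref{eq:ELl}, and so $v_\lambda\in C^2([0,T];H)$. Moreover, $\dot v_\lambda(T)=0$ because $\dd_2\psi(x,0)=0$.

Adapting the maximal-regularity estimate of \cite{MS}, we test \eqref{eq:ELl} with $-t^2\ddot v_\lambda$. The function $\eta_\lambda$ is Lipschitz continuous, and $\langle\dot\eta_\lambda,\dot v_\lambda\rangle\ge0$ by monotonicity. Therefore
\[
-\int_0^Tt^2\langle\eta_\lambda,\ddot v_\lambda\rangle=\int_0^Tt^2\langle\dot\eta_\lambda,\dot v_\lambda\rangle+\int_0^T2t\,\frac{\dd}{\dd t}\varphi_\lambda(v_\lambda)\ge-2\int_0^T\varphi_\lambda(v_\lambda)\ge-c .
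\]
By (B), $\langle\dot\xi_\lambda,\ddot v_\lambda\rangle\ge c^{-1}\|\ddot v_\lambda\|^2-c(1+\|\dot v_\lambda\|^2)\|\ddot v_\lambda\|$. The remaining terms of \eqref{eq:ELl} have norm at most $c(1+\|\dot v_\lambda\|^2)$. Since $\dot v_\lambda$ is bounded in $L^2$, we obtain
\[
\|t\ddot v_\lambda\|_{L^2}^2\le c+c\int_0^Tt^2\|\dot v_\lambda\|^4\le c+c\|t\dot v_\lambda\|_{L^\infty}^2\le c+c\|t\ddot v_\lambda\|_{L^2}.
\]
The last step uses $\|h\|_{L^\infty}^2\le2\|h\|_{L^2}\|\dot h\|_{L^2}$ for $h=t\dot v_\lambda$. Hence $\|t\ddot v_\lambda\|_{L^2}\le c$.

\subsection{Passage to the limit as $\lambda\to0$}
Fix $\delta\in(0,T)$ and a sequence $\lambda\to0$. The functions $\dot v_\lambda$ are bounded in $H^1(\delta,T;H)$ and converge strongly in $L^2$. So $u\in H^2(\delta,T;H)$ and, by interpolation, $v_\lambda\to u$ in $C^1([\delta,T];H)$.

The values $(v_\lambda(t),\dot v_\lambda(t))$ with $t\in[\delta,T]$ thus lie in one compact set, on which the second derivatives of $\psi$ are bounded. Consequently $\dot\xi_\lambda$ is bounded in $L^2(\delta,T;H)$, and by \eqref{eq:ELl} so is $\eta_\lambda$. Any weak limit $\tilde\eta$ of $\eta_\lambda$ belongs to $\partial\varphi(u)$ a.e., by maximal monotonicity \cite[Prop.~2.5]{Brezis}. Passing to the limit in \eqref{eq:ELl} gives \eqref{eq:EL} on $(\delta,T)$, with $\eta_\eps=\tilde\eta-\Lambda u\in\partial\phi(u)$. The equation determines $\eta_\eps$ independently of $\delta$. This proves Theorem~\ref{thm:smooth}(i).

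\section{The causal limit $\eps\to0$}\label{sec:causal}

Throughout this section we assume (A1)--(A3).

\subsection{A stability lemma}
We shall pass to the limit twice, first in a time discretization and then in the WED problem. One lemma serves both purposes.

Fix $(a,x)\in Z$ with $a<T$. Consider curves $u_n\in W^{1,1}(a,T;V)$ with $u_n(a)=x$, measurable maps $z_n:(a,T)\to Z$, and functions $j_n\in W^{1,1}(a,T)$ and $p_n,g_n\in L^1(a,T)$. The last three approximate the energy, the dissipation, and $G$, in the following sense.
\begin{enumerate}[(S1)]
\item $\dot j_n+p_n+g_n=0$, $p_n\ge0$, $g_n\ge-c$, $j_n\ge-c$, and $\limsup_nj_n(a)\le\phi(a,x)$.
\item There are $\lambda_n\to0$ and constants $c_M$ such that, a.e.\ in $(a,T)$ and for all $\zeta\in V^*$,
\[
p_n\ge\langle\zeta,\dot u_n\rangle-\psi^*(z_n,\zeta)-\lambda_n\|\zeta\|^2,\qquad\psi^*(z_n,\zeta)\le c_M\phi(z_n)\ \text{ if }\|\zeta\|\le M .
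\]
\item $\phi(z_n)-j_n\to0$ and $z_n-\hat u_n\to0$ in $L^1$.
\item For a.e.\ $t$ the following holds. If, along a subsequence, $z_n(t)\to z=(t,y)$, both $j_n(t)$ and $\phi(z_n(t))$ tend to $E\in\R$, and $g_n(t)\to\ell\in\R$, then $E=\phi(z)$ and $G(z)\le\ell$.
\end{enumerate}
Since $\int_a^T(p_n+g_n)=j_n(a)-j_n(T)$, condition (S1) alone implies
\begin{equation}\label{eq:bounds}
\|p_n\|_{L^1}+\|g_n\|_{L^1}+\|j_n\|_{W^{1,1}}\le c .
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
Under {\rm(S1)--(S4)}, along a subsequence, $u_n\to u$ uniformly, $\dot u_n\wto\dot u$ in $L^1(a,T;V)$, and $\phi(z_n)\to\phi(\hat u)$ in $L^1(a,T)$. The limit $u$ is an energy-dissipation solution on $[a,T]$, and for all $s\le t$
\begin{equation}\label{eq:lsc}
\int_s^t\psi(\hat u,\dot u)\le\liminf_n\int_s^tp_n,\qquad\int_s^tG(\hat u)\le\liminf_n\int_s^tg_n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bounds} and (S3), we may assume that $j_n$ and $\phi(z_n)$ converge in $L^1$ and a.e.\ to a bounded function $E$, and that $z_n-\hat u_n\to0$ a.e. In particular, $(\phi(z_n))$ is uniformly integrable. By (S2), for every measurable set $I$ and every $M$,
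\[
\int_I\|\dot u_n\|\le\frac cM+\frac1M\int_I\big(c_M\phi(z_n)+\lambda_nM^2\big).
\]
Hence $(\dot u_n)$ is bounded and uniformly integrable, and Lemma~\ref{lem:comp} yields $u$.

By Fatou's lemma, $\liminf_ng_n(t)$ is finite for a.e.\ $t$. Apply (S4) to a subsequence, depending on $t$, which realizes this lower limit. We get
\[
E(t)=\phi(\hat u(t)),\qquad G(\hat u(t))\le\liminf_ng_n(t)\qquad\text{for a.e. }t .
\]
The second inequality in \eqref{eq:lsc} follows. By lower semicontinuity, $\phi(\hat u)$ is bounded on all of $[a,T]$.

We now know that $z_n(t)\ato\hat u(t)$ for a.e.\ $t$. For simple $\zeta$, Lemma~\ref{lem:cont}, (S2), and Vitali's theorem give $\psi^*(z_n,\zeta)\to\psi^*(\hat u,\zeta)$ in $L^1$. Integrating the first inequality of (S2) and using \eqref{eq:dual}, we obtain the first inequality in \eqref{eq:lsc}.

Finally, let $A$ be the set of full measure on which $j_n\to\phi(\hat u)$. Integrating (S1) and using \eqref{eq:lsc} gives the inequality in \eqref{eq:EDI} for $s\in A\cup\{a\}$ and $t\in A$ with $t>s$. Any other $t>s$ is a limit from the left of points of $A$, and we conclude by lower semicontinuity.
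\end{proof}

\subsection{Comparison curves}
We need solutions starting from arbitrary points. We cannot quote \cite{MRS}, which requires Mosco continuity along all convergent sequences of bounded energy. The proof below uses De Giorgi's variational interpolation \cite{AGS,MRS}. The regularization of the dissipation is borrowed from Mielke and Rossi \cite{MR}.

\begin{proposition}\label{prop:exist}
For every $(a,x)\in Z$ with $a<T$ there is an energy-dissipation solution $w$ on $[a,T]$ with $w(a)=x$.
\end{proposition}

\begin{proof}
Neither the assumptions nor the claim depend on the choice of an equivalent norm, so we use the norm in (P2). Set $\tau=(T-a)/n$, $t_k=a+k\tau$, $x_0=x$, and $L=e^{\kappa T}\phi(a,x)$.

$\bullet$ \emph{Step 1: The scheme.} Suppose that $z^k=(t_k,x_k)$ satisfies $\phi(z^k)\le e^{\kappa(t_k-a)}\phi(a,x)$. Let
\[
f_k(v)=\min_{v'\in V}\Big(\psi(z^k,v')+\frac1{4\tau}\|v-v'\|^2\Big),\qquad\text{so that}\quad f_k^*=\psi^*(z^k,\cdot)+\tau\|\cdot\|^2 .
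\]
The function $f_k$ is convex and $0\le f_k\le\|\cdot\|^2/(4\tau)$, so it is Lipschitz continuous on bounded sets. At each point it has a subgradient and is touched from above by a Fr\'echet differentiable function. Hence it is Fr\'echet differentiable. Also, $f_k(v)\ge M\|v\|-c_{L,M}-TM^2$ for all $M$.

For $t\in(t_k,t_{k+1}]$ define
\[
F(t,y)=\phi(t,y)+(t-t_k)f_k\Big(\frac{y-x_k}{t-t_k}\Big),\qquad m_k(t)=\min_{y\in V}F(t,y).
\]
The minimum exists by (A1). Let $x_{k+1}$ be a minimizer for $t=t_{k+1}$. Testing with $y=x_k$ gives
\begin{equation}\label{eq:mk}
m_k(t)\le e^{\kappa(t-t_k)}\phi(z^k)\le L ,
\end{equation}
so the construction can be iterated. Every minimizer $y$ of $F(t,\cdot)$ satisfies $\phi(t,y)\le L$ and
\begin{equation}\label{eq:omega}
\|y-x_k\|\le\omega(t-t_k),\qquad\omega(\sigma):=\inf_{M>0}\frac{L+\sigma(c_{L,M}+TM^2)}{M},
\end{equation}
where $\omega(\sigma)\to0$ as $\sigma\to0$.

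$\bullet$ \emph{Step 2: The derivative of $m_k$.} By \eqref{eq:mk}, \eqref{eq:omega}, and lower semicontinuity, $m_k(t)\to\phi(z^k)=:m_k(t_k)$ as $t\downarrow t_k$. As $y$ ranges over all minimizers, the functions $F(\cdot,y)$ are equi-Lipschitz on compact subsets of $(t_k,t_{k+1}]$. So $m_k$ is locally Lipschitz there.

Let $t$ be an interior point at which $m_k$ is differentiable, and let $y$ minimize $F(t,\cdot)$. Put $v=(y-x_k)/(t-t_k)$ and $\eta=-\dd f_k(v)$. Minimality gives $\eta\in\partial\phi(t,y)$. Since $F(\cdot,y)-m_k$ is minimal at $t$,
\begin{equation}\label{eq:dm}
-\dot m_k(t)=f_k^*(-\eta)-\partial_t\phi(t,y)\ge\psi^*(z^k,-\eta)-\partial_t\phi(t,y)\ge-\kappa L .
\end{equation}
This one-sided bound and the continuity at $t_k$ show that $m_k$ is absolutely continuous on $[t_k,t_{k+1}]$. From $f_k(v)\le\langle-\eta,v\rangle$ we also get
\begin{equation}\label{eq:mup}
m_k(t)\le\phi(t,y)+\|\eta\|\,\omega(\tau).
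\end{equation}

$\bullet$ \emph{Step 3: Passage to the limit.} Let $u_n$ be the piecewise affine interpolant of the $x_k$. On $(t_k,t_{k+1})$ set
\[
z_n=z^k,\qquad p_n=f_k(\dot u_n),\qquad g_n=-\dot m_k,\qquad j_n(t)=m_k(t)-(t-t_k)p_n .
\]
The one-sided limits of $j_n$ at $t_k$ equal $\phi(z^k)$, so $j_n\in W^{1,1}(a,T)$. As $\tau p_n\le L$, (S1) holds. Condition (S2) holds with $\lambda_n=\tau$ and $c_M=c_{L,M}$. Condition (S3) follows from \eqref{eq:omega}, \eqref{eq:bounds}, and $\|\phi(z_n)-j_n\|_{L^1}\le\tau\|\dot j_n\|_{L^1}$.

To check (S4), fix $t$ such that Step 2 applies for every $n$, and call $y_n,\eta_n$ the corresponding elements. Take a subsequence as in (S4). Then $(t,y_n)\to z$, and $(\eta_n)$ is bounded by \eqref{eq:dm} and \eqref{eq:coerc}. After a further extraction, (A2) gives $\eta_n\wto\eta\in\bpa\phi(z)$ and $(t,y_n)\ato z$.

Since $j_n\le m_k$, \eqref{eq:mup} yields $E\le\phi(z)$. The opposite inequality holds by lower semicontinuity. Thus $z_n(t)\ato z$, and \eqref{eq:dm} and Lemma~\ref{lem:cont}(b) give
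\[
\ell\ge\psi^*(z,-\eta)-\partial_t\phi(z)\ge G(z).
\]
Lemma~\ref{lem:stab} now proves the claim.
\end{proof}

\subsection{A priori estimates}\label{sec:apriori}
Let $u_\eps$ be almost minimizers, with $\kappa\eps\le1/2$ and $\delta_\eps\le1$. This subsection does not use \eqref{eq:growth}. Define
\begin{gather*}
j_\eps(t)=\frac{e^{t/\eps}}\eps\Big(\inf_{K_R(u_0)}W^\eps-\int_0^te^{-s/\eps}\big(\eps\psi(\hat u_\eps,\dot u_\eps)+\phi(\hat u_\eps)\big)\,\dd s\Big),\\
p_\eps=\psi(\hat u_\eps,\dot u_\eps),\qquad g_\eps=\frac{\phi(\hat u_\eps)-j_\eps}\eps .
\end{gather*}
Differentiation and \eqref{eq:almost} give
\begin{equation}\label{eq:ode}
\dot j_\eps+p_\eps+g_\eps=0,\qquad j_\eps\ge-\delta_\eps .
\end{equation}
For exact minimizers, $j_\eps$ is the value function along $u_\eps$, and \eqref{eq:ode} corresponds to the fundamental identity of \cite{RSSS}.

Fix $t<T$ with $u_\eps(t)\in D$. Let $\nu$ be the measure $\eps^{-1}e^{-(s-t)/\eps}\,\dd s$ on $[t,T]$. Its mass is $1-\theta_\eps(t)$, where $\theta_\eps(t)=e^{-(T-t)/\eps}$. Suppose that $w\in W^{1,1}(t,T;V)$ satisfies
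\[
w(t)=u_\eps(t),\qquad\psi(\hat w,\dot w)\in L^1(t,T),\qquad\phi(\hat w(s))\le e^{\kappa(s-t)}\phi(\hat u_\eps(t))\quad\forall s\in[t,T].
\]
The curve equal to $u_\eps$ on $[0,t]$ and to $w$ on $[t,T]$ belongs to $K_R(u_0)$. Hence
\begin{equation}\label{eq:compare}
j_\eps(t)\le\int_t^T\big(\eps\psi(\hat w,\dot w)+\phi(\hat w)\big)\,\dd\nu .
\end{equation}

For constant $w$, \eqref{eq:compare} and \eqref{eq:exp} give $(1-\kappa\eps)j_\eps(t)\le(1-\theta_\eps(t))\phi(\hat u_\eps(t))$. Therefore
\begin{equation}\label{eq:glow}
j_\eps(0)\le\frac{\phi(0,u_0)}{1-\kappa\eps},\qquad g_\eps\ge\frac{\theta_\eps}\eps\,\phi(\hat u_\eps)-\kappa j_\eps .
\end{equation}
By \eqref{eq:ode} we get $\dot j_\eps\le\kappa j_\eps$. So $j_\eps\le c$ and $g_\eps\ge-c$. Thus (S1) holds along any sequence $\eps\to0$, and \eqref{eq:bounds} yields
\begin{equation}\label{eq:gap}
\|\phi(\hat u_\eps)-j_\eps\|_{L^1(0,T)}=\eps\|g_\eps\|_{L^1(0,T)}\le c\,\eps .
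\end{equation}

\subsection{Passage to the limit}
We prove Theorem~\ref{thm:main}(ii) by applying Lemma~\ref{lem:stab} with $z_\eps=\hat u_\eps$. Conditions (S1) and (S3) have just been checked. Condition (S2) holds with $\lambda_\eps=0$, by \eqref{eq:growth} if $R=\infty$ and by \eqref{eq:local} otherwise.

It remains to check (S4). Fix $t<T$ and a sequence $\eps\to0$ along which
\[
\hat u_\eps(t)\to z,\qquad E_\eps:=\phi(\hat u_\eps(t))\to E<\infty,\qquad g_\eps(t)\to\ell<\infty .
\]
We may assume that all $E_\eps$ are finite, and we set $L=e^{\kappa T}\sup_\eps E_\eps$.

$\bullet$ \emph{Step 1: $G(z)\le\ell$.} Let $w_\eps$ be given by Proposition~\ref{prop:exist} on $[t,T]$, with $w_\eps(t)=u_\eps(t)$. By \eqref{eq:gronwall}, it is admissible in \eqref{eq:compare} and $\phi(\hat w_\eps)\le L$. Put $h=\psi(\hat w_\eps,\dot w_\eps)+G(\hat w_\eps)$. Then $\phi(\hat w_\eps(s))\le E_\eps-\int_t^sh$, and in particular $\int_t^Th\le E_\eps$. Fubini's theorem gives
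\[
\int_t^T\phi(\hat w_\eps)\,\dd\nu\le(1-\theta_\eps(t))E_\eps-\eps\int_t^Th\,\dd\nu+\theta_\eps(t)\int_t^Th\,\dd s\le E_\eps-\eps\int_t^Th\,\dd\nu .
\]
When this is inserted in \eqref{eq:compare}, the dissipation cancels and we are left with
\begin{equation}\label{eq:key}
g_\eps(t)\ge\int_0^{(T-t)/\eps}e^{-\sigma}G(\hat w_\eps(t+\eps\sigma))\,\dd\sigma .
\end{equation}
By \eqref{eq:coerc} and \eqref{eq:EDI}, for all $M$,
\[
M\|w_\eps(s)-w_\eps(t)\|\le L+\kappa LT+c_{L,M}(s-t).
\]
Hence $\hat w_\eps(t+\eps\sigma)\to z$ for each $\sigma>0$. Lemma~\ref{lem:cont}(c) and Fatou's lemma in \eqref{eq:key} give $\ell\ge G(z)$.

$\bullet$ \emph{Step 2: $E=\phi(z)$.} We use the auxiliary dissipation
\[
\psi_0(v)=0\ \text{ if }\|v\|\le r_L,\qquad\psi_0(v)=\infty\ \text{ otherwise}.
\]
Its conjugate is $r_L\|\cdot\|$, and it satisfies (A3). The corresponding function $S$ is $S_0(z')=r_L\min\{\|\eta\|:\eta\in\bpa\phi(z')\}$.

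Let $w_\eps$ now be given by Proposition~\ref{prop:exist} for the pair $(\phi,\psi_0)$, again with $w_\eps(t)=u_\eps(t)$. Then $\phi(\hat w_\eps)\le L$ and $\|\dot w_\eps\|\le r_L$. By \eqref{eq:local}, the original dissipation satisfies $\psi(\hat w_\eps,\dot w_\eps)\le1$. By \eqref{eq:EDI},
\[
\Delta_\eps(s):=E_\eps-\phi(\hat w_\eps(s))+\kappa L(s-t)\ge\int_t^sS_0(\hat w_\eps)\ge0 .
\]
This curve is also admissible in \eqref{eq:compare}. Since $\int_t^T(s-t)\,\dd\nu\le\eps$, we find
\[
\int_t^T\Delta_\eps\,\dd\nu\le\eps\big(g_\eps(t)+1+\kappa L\big)\le c\,\eps .
\]
For $2\eps<T-t$ it follows that
\[
\int_t^{t+\eps}\big(\Delta_\eps+\eps S_0(\hat w_\eps)\big)\,\dd s\le\int_t^{t+2\eps}\Delta_\eps\,\dd s\le c\,\eps^2 .
\]
So there is $s_\eps\in(t,t+\eps)$ with $\Delta_\eps(s_\eps)\le c\eps$ and $S_0(\hat w_\eps(s_\eps))\le c$. The points $\hat w_\eps(s_\eps)$ converge to $z$, have bounded energy, and carry bounded elements of $\bpa\phi$. By (A2) and reflexivity, their energies tend to $\phi(z)$. Since $\Delta_\eps(s_\eps)\to0$, these energies also tend to $E$.

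This proves (S4), and with it Theorem~\ref{thm:main}(ii).

\subsection{Identification of the equation}
We prove Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:smooth}(ii). As $S(\hat u)\in L^1(0,T)$, (P3) gives a measurable $\eta$ with $\eta\in\bpa\phi(\hat u)$ and $\psi^*(\hat u,-\eta)=S(\hat u)$ a.e. It is integrable by \eqref{eq:coerc}. Relation \eqref{eq:strong} is equivalent to
\begin{equation}\label{eq:fenchel}
\psi(\hat u,\dot u)+\psi^*(\hat u,-\eta)+\langle\eta,\dot u\rangle\le0\quad\text{a.e. in }(0,T).
\end{equation}

$\bullet$ \emph{Step 1: The case $\bpa\phi=\partial\phi$.} For a.e.\ $s$, inequality \eqref{eq:EDI} holds, $s$ is a Lebesgue point of its integrand, $u$ is differentiable at $s$, and $\eta(s)\in\partial\phi(\hat u(s))$. Fix such an $s$ and let $t\downarrow s$. By \eqref{eq:EDI} and lower semicontinuity, $\hat u(t)\ato\hat u(s)$. By \eqref{eq:exp}, the same holds for $(t',u(t))$ with any $t'\in[s,t]$. The mean value theorem and (A1) therefore give
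\begin{align*}
\phi(\hat u(t))-\phi(\hat u(s))&=\big[\phi(t,u(t))-\phi(s,u(t))\big]+\big[\phi(s,u(t))-\phi(s,u(s))\big]\\
&\ge(t-s)\big(\partial_t\phi(\hat u(s))+\langle\eta(s),\dot u(s)\rangle\big)+o(t-s).
\end{align*}
Insert this in \eqref{eq:EDI} and divide by $t-s$ to obtain \eqref{eq:fenchel}.

$\bullet$ \emph{Step 2: The case of the chain rule.} Here $\phi(\hat u)$ is absolutely continuous, and
\[
\frac{\dd}{\dd t}\phi(\hat u)+\psi(\hat u,\dot u)+G(\hat u)\ge\psi(\hat u,\dot u)+\psi^*(\hat u,-\eta)+\langle\eta,\dot u\rangle\ge0 .
\]
By \eqref{eq:EDI}, the left-hand side has nonpositive integral over $(0,T)$. So both inequalities are equalities a.e. This gives \eqref{eq:fenchel}, and equality in \eqref{eq:EDI} for all $s\le t$.

$\bullet$ \emph{Step 3: Convergence of the dissipation.} Assume again the chain rule. We must exclude a concentration of $p_\eps$ at the final time. Fix $t<T$. We have $\int_t^T\theta_\eps/\eps\to1$ and $u_\eps\to u$ uniformly. Hence \eqref{eq:glow} and lower semicontinuity imply
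\[
\liminf_{\eps\to0}\int_t^Tg_\eps\ge\min_{[t,T]}\phi(\hat u)-c(T-t).
\]
Together with \eqref{eq:ode} and \eqref{eq:lsc}, this yields
\[
\limsup_{\eps\to0}\int_0^Tp_\eps\le\phi(0,u_0)-\int_0^tG(\hat u)-\min_{[t,T]}\phi(\hat u)+c(T-t).
\]
By Step 2, the right-hand side tends to $\int_0^T\psi(\hat u,\dot u)$ as $t\uparrow T$. With \eqref{eq:lsc}, this proves \eqref{eq:dissconv} and completes the proof of Theorem~\ref{thm:main}.

$\bullet$ \emph{Step 4: Strong convergence under {\rm(B)}.} The rates $\dot u_\eps$ are now bounded in $L^2(0,T;H)$, and converge weakly there. By \eqref{eq:Blip} and \eqref{eq:dissconv}, $\int_0^T\psi(u,\dot u_\eps)\to\int_0^T\psi(u,\dot u)$. Uniform convexity gives
\[
\frac1c\|\dot u_\eps-\dot u\|_{L^2}^2\le\int_0^T\Big(\psi(u,\dot u_\eps)-\psi(u,\dot u)-\langle\dd_2\psi(u,\dot u),\dot u_\eps-\dot u\rangle\Big)\to0 .
\]
Since $\dd_2\psi$ is continuous and grows linearly in the rate, $\dd_2\psi(u_\eps,\dot u_\eps)$ converges in $L^2$ as well. This completes the proof of Theorem~\ref{thm:smooth}.

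\begin{remark}
Suppose that the continuity of $\partial_t\phi$ in (A1) and of $\psi$ in (A3) holds along all convergent sequences of bounded energy. Then the requirement $\phi(z_n)\to\phi(z)$ can be deleted from (A2), provided that \eqref{eq:EDI} is asked for $s=a$ only. Indeed, Lemma~\ref{lem:cont} then holds along all such sequences. One omits the identity $E=\phi(z)$ from (S4) and from its two verifications, and uses $E\ge\phi(\hat u)$ in Lemma~\ref{lem:stab}. This gives Theorem~\ref{thm:main}(ii) without the convergence of the energies and, under the chain rule, relation \eqref{eq:strong}.
\end{remark}

\section{Optimality of the growth condition}\label{sec:sharp}

The idea is that a small, rapidly oscillating perturbation raises the energy at almost no cost. If motion is too cheap at high energy, a competitor can use this to reach the ground state almost at once.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:sharp}}]
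We have $\psi(x,v)=\Gamma^*(\phi(x),\|v\|)$, where $\Gamma^*(L,\varrho)=\sup_{M\ge0}(M\varrho-\Gamma(L,M))$. By continuity, convexity, and superlinearity, this supremum can be restricted to a bounded set of $M$, locally uniformly in $(L,\varrho)$. So $\Gamma^*$ is continuous, as well as convex and nondecreasing in $\varrho$. This gives (A3). Assumptions (A1) and (A2) hold with $\kappa=0$ and $\bpa\phi=\partial\phi$.

If \eqref{eq:growth} holds, Theorem~\ref{thm:main} applies. Otherwise there is $M>0$ with $\sup_L\Gamma(L,M)/L=\infty$. Let $\frac12\|\nabla u_0\|^2>M\|u_0\|$, which holds for large multiples of any nonzero element of $D$. We claim that
\begin{equation}\label{eq:cheap}
\eps^{-1}\inf_{K_\infty(u_0)}W^\eps\le1+M\|u_0\|\qquad\forall\eps>0 .
\end{equation}

Fix $\eps$. Choose $L>\max\{\phi(u_0),\eps M\|u_0\|/T\}$ with $\Gamma(L,M)\ge L/\eps$, and let $\varrho$ be a subgradient of $\Gamma(L,\cdot)$ at $M$. Then $\varrho\ge\Gamma(L,M)/M>\|u_0\|/T$ and
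\begin{equation}\label{eq:unit}
\Gamma^*(L,\varrho)+L/\eps\le\Gamma^*(L,\varrho)+\Gamma(L,M)=M\varrho .
\end{equation}
Let $(e_n)$ be orthonormal in $H^1_0(\Omega)$ and orthogonal to $u_0$, for the scalar product $(\nabla\cdot,\nabla\cdot)$. By compact embedding, $\|e_n\|\to0$. The arc
\[
\gamma_n(\sigma)=(1-\sigma)u_0+\sqrt{2(L-1)-(1-\sigma)^2\|\nabla u_0\|^2}\;e_n,\qquad\sigma\in[0,1],
\]
is smooth and regular, and lies in $\{\phi=L\}$. Its length $l_n$ in $V$ tends to $\|u_0\|$.

Let $w_n$ move from $u_0$ to $\gamma_n(0)$ along a segment at unit speed, follow $\gamma_n$ at speed $\varrho$, move from $\gamma_n(1)$ to $0$ along a segment at unit speed, and then rest. For large $n$, it reaches $0$ before time $T$. The two segments lie in $\{\phi\le L\}$ and their lengths tend to zero, so they contribute $o(1)$ to $\eps^{-1}W^\eps(w_n)$. By \eqref{eq:unit}, the arc contributes at most $Ml_n$. The final rest contributes at most $\phi(0)=1$. Letting $n\to\infty$ proves \eqref{eq:cheap}.

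Now let $u_\eps$ be almost minimizers. By Subsection~\ref{sec:apriori}, $j_\eps$ is nonincreasing, so $j_\eps\le1+M\|u_0\|$ by \eqref{eq:cheap}. Suppose that $u_\eps\to u$ uniformly along a sequence $\eps\to0$. Then \eqref{eq:gap} and lower semicontinuity give $\phi(u(t))\le1+M\|u_0\|$ for a.e.\ $t$. Letting $t\to0$ we find $\phi(u_0)\le1+M\|u_0\|$, against the choice of $u_0$.
\end{proof}

\begin{remark}
The failure also occurs for dissipations that are continuous on energy sublevels. Take $u_0\ne0$ and $(e_n)$ as above, with $\|e_n\|\le2^{-n}$. Let $\psi(x,v)=\|v\|^2/(2b(x))$, where
\[
b(x)=1+\sum_{n\ge1}n^4\min\big\{1,\big((\nabla x,\nabla e_n)-n+1\big)^+\big\}.
\]
On each sublevel of $\phi$ the sum has finitely many terms and is continuous in $L^2(\Omega)$. Run through the polygon with vertices $u_0$, $u_0+ne_n$, $ne_n$, $0$ at speeds $1$, $n^3$, $1$. Its three sides cost $O(1/n)$ in total. Hence $\eps^{-1}\inf W^\eps\le1<\phi(u_0)$, and the same contradiction follows.
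\end{remark}

\section{Application}\label{sec:app}

Let $\Omega\subset\R^d$ be bounded and open, and let $m,q\in(1,\infty)$ be such that $W^{1,m}_0(\Omega)$ embeds compactly in $L^q(\Omega)$. We consider
\begin{equation}\label{eq:PDE}
\partial_v\alpha(u,\nabla u,u_t)-\operatorname{div}(|\nabla u|^{m-2}\nabla u)+\partial\beta(u)+h'(u)\ni f\quad\text{in }(0,T)\times\Omega,
\end{equation}
with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. The function $\alpha:\R\times\R^d\times\R\to[0,\infty)$ is continuous and convex in its last variable, with $\alpha(r,F,0)=0$ and
\begin{equation}\label{eq:alpha}
c^{-1}|v|^q-c(1+|F|^m)\le\alpha(r,F,v)\le c(1+|F|^m+|v|^q).
\end{equation}
The function $\beta:\R\to[0,\infty]$ is convex and lower semicontinuous with $\beta(0)=0$, and no growth is imposed on it. Further, $h\in C^1(\R)$ is bounded below with $|h'(r)|\le c(1+|r|^{q-1})$, and $f\in C^1([0,T];L^{q'}(\Omega))$. Finally, $u_0\in W^{1,m}_0(\Omega)$ and $\beta(u_0)\in L^1(\Omega)$.

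We take $V=L^q(\Omega)$, $D=\{u\in W_0^{1,m}(\Omega):\beta(u)\in L^1(\Omega)\}$, $R=\infty$, and
\[
\psi(u,v)=\int_\Omega\alpha(u,\nabla u,v),\qquad\phi(t,u)=c_*+\int_\Omega\Big(\frac{|\nabla u|^m}m+\beta(u)+h(u)-f(t)u\Big).
\]
The constant $c_*$ is chosen so that $\phi(t,u)\ge1+\frac1{2m}\|\nabla u\|_{L^m}^m$.

\begin{theorem}\label{thm:PDE}
Up to subsequences, almost minimizers of $W^\eps$ converge strongly in $C([0,T];L^q(\Omega))$ and in $L^m(0,T;W^{1,m}_0(\Omega))$ to a function
\[
u\in W^{1,q}(0,T;L^q(\Omega))\cap L^\infty(0,T;W^{1,m}_0(\Omega)),\qquad u(0)=u_0,
\]
which solves \eqref{eq:PDE} in the following sense. There is $\xi\in L^{q'}((0,T)\times\Omega)$ with $\xi\in\partial_v\alpha(u,\nabla u,u_t)$ a.e.\ such that, for a.e.\ $t$ and all $w\in D$,
\[
\int_\Omega\Big((\xi+h'(u)-f)(w-u)+|\nabla u|^{m-2}\nabla u\cdot\nabla(w-u)+\beta(w)-\beta(u)\Big)\ge0 .
\]
If $\alpha$ does not depend on $\nabla u$, then $W^\eps$ has a minimizer for every $\eps>0$.
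\end{theorem}

\begin{proof}
Assumption (A1) follows from the compact embedding and from $|\partial_t\phi|\le c\|u\|_{L^q}$. The energy is a $C^1$ perturbation of a convex lower semicontinuous functional, so (A2) holds with $\bpa\phi=\partial\phi$. By \eqref{eq:alpha},
\[
c^{-1}\|v\|^q-c\phi\le\psi\le c(\|v\|^q+\phi),\qquad c^{-1}\|\zeta\|^{q'}-c\phi\le\psi^*\le c(\|\zeta\|^{q'}+\phi).
\]
These bounds give \eqref{eq:growth} and, by convexity, \eqref{eq:local}. With (P4), they also give the chain rule.

Let $(t_n,u_n)\ato(t,u)$. The terms of $\phi$ containing $h$ and $f$ converge, and the other two are lower semicontinuous. Hence each term converges, and $u_n\to u$ strongly in $W^{1,m}_0(\Omega)$. Vitali's theorem gives $\psi(u_n,v)\to\psi(u,v)$ for all $v$. Inequality \eqref{eq:liminf} follows from Ioffe's theorem \cite{Ioffe}. It states that the integral of a nonnegative continuous integrand, convex in its last variable, is sequentially lower semicontinuous under weak $L^1$ convergence of that variable and strong $L^1$ convergence of the others. Thus (A3) holds.

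Theorem~\ref{thm:main}(ii)--(iii) now gives the limit $u$ and the equation, with $\xi=-\eta$. The bounds above give the stated integrability. Along a further subsequence, $\hat u_\eps(t)\ato\hat u(t)$ for a.e.\ $t$, so $u_\eps(t)\to u(t)$ in $W^{1,m}_0(\Omega)$. As the energies converge in $L^1(0,T)$, Vitali's theorem yields the convergence in $L^m(0,T;W^{1,m}_0(\Omega))$.

If $\alpha$ is independent of $F$, then \eqref{eq:alpha} with $F=0$ gives \eqref{eq:little}. Ioffe's theorem gives \eqref{eq:liminf} along all convergent sequences of states, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

For example, take $m=q=2$ and $\alpha=g(r,F)v^2/2+\mu(r,F)|v|$, with $g,\mu$ bounded and continuous, $\inf g>0$, and $\mu\ge0$. Theorem~\ref{thm:PDE} then covers
\[
g(u,\nabla u)\,u_t+\mu(u,\nabla u)\operatorname{Sign}(u_t)-\Delta u+\partial\beta(u)+h'(u)\ni f ,
\]
including obstacle problems, where $\beta$ is the indicator function of an interval.

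\end{document}
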